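\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\cbox}{\boxdot}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[Diffeomorphism groups as open subsets of $l_2\times\IR^\infty$]
{Diffeomorphism groups of non-compact manifolds \\ as open subsets of $l_2\times\IR^\infty$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57N20; 57S05; 58D05; 46A13}
\keywords{Diffeomorphism group, Whitney topology, LF-space, tubular neighborhood, arc length}

\begin{document}

\begin{abstract}
Suppose $M$ is a non-compact $\sigma$-compact smooth manifold without boundary and $\DD_c(M)$ is its group of compactly supported diffeomorphisms with the Whitney $C^\infty$-topology. Banakh and Yagasaki proved that $\DD_c(M)$ embeds as an open set in $l_2\times\IR^\infty$. We derive this theorem from two explicit homeomorphisms. A tubular neighborhood of $M$ in a Euclidean space identifies the product of $\DD_c(M)$ and a linear space with an open subset of a linear space. Reparametrization of curves by arc length shows that the extra factor can be dropped.
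\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global topological type of groups of compactly supported diffeomorphisms. Throughout, $M$ is a non-compact $\sigma$-compact smooth manifold without boundary, of dimension $n\ge1$, not necessarily connected. We give its diffeomorphism group $\DD(M)$ the Whitney $C^\infty$-topology (the very-strong topology of \cite{Illman}). We write $\DD_0(M)$ for the identity component and $\DD_c(M)$ for the subgroup of compactly supported diffeomorphisms. The model space is
$$L=l_2\times\IR^\infty,$$
where $l_2$ is the separable Hilbert space and $\IR^\infty=\varinjlim\IR^m$. The sign $\approx$ means ``is homeomorphic to''.

T.~Banakh, K.~Mine, K.~Sakai and T.~Yagasaki \cite{BMSY} showed that $\DD_c(M)$ is an $L$-manifold. In the absence of an open embedding theorem for $L$-manifolds, the following global statement required a separate argument, which was given in \cite[Theorem 1]{BY}.

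\begin{theorem}[Banakh--Yagasaki]\label{thm_main}
The group $\DD_c(M)$ is homeomorphic to an open subset of $l_2\times\IR^\infty$.
\end{theorem}

As in \cite{BY}, the work of K.~Mine and K.~Sakai \cite{MS} then yields a description of the identity component.

\begin{corollary}\label{cor_main}
There is an $l_2$-manifold $N$ with $\DD_0(M)\approx N\times\IR^\infty$. Up to homeomorphism, $N$ depends only on the homotopy type of $\DD_0(M)$.
\end{corollary}

The proof in \cite{BY} exhausts $\DD_c(M)$ by a tower of Fr\'echet Lie groups. It studies the tower by means of the bundle theorem for spaces of embeddings and a fragmentation argument, and then invokes the recognition criterion of \cite{BMRSY}. That criterion rests on the theory of uniform direct limits, strong $Z$-points and Hilbert manifolds \cite{BR}.

Our proof uses none of these tools, nor the fact that $\DD_c(M)$ is a manifold. We show directly that
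\begin{itemize}
\item[(a)] $\DD_c(M)\times L$ is homeomorphic to an open subset of $L$ (Section~\ref{s_tube});
\item[(b)] $\DD_c(M)\approx Z\times L$ for some space $Z$ (Section~\ref{s_factor}).
\end{itemize}
Since $L\times L\approx L$, Theorem~\ref{thm_main} follows, and nothing needs to be known about $Z$. The only input from infinite-dimensional topology is Mankiewicz's classification of LF-spaces, on which the earlier proof also relies. We apply it only to linear spaces, in order to identify them with $L$.

The ingredients have a long history, and our contribution is to combine them for this problem. Obtaining an open embedding from (a) and stability is the classical scheme for Hilbert manifolds, due to D.~W.~Henderson \cite{Hen} and based on \cite{AS}. The formula behind (a) is the usual local trivialization of a space of embeddings over a space of submanifolds (cf.\ \cite[\S2.4]{MM}). R.~Geoghegan \cite{Geo}, and later K.~Sakai and R.~Y.~Wong \cite{SW}, used lengths of arcs to split factors off homeomorphism groups; see \cite{Yag} for factors of diffeomorphism groups with the compact-open topology. The splitting in (b) is modeled on the constant speed decomposition of plane curves in \cite[\S2.6]{MM}. The group $\DD_c(\IR)$ was identified with $L$ in \cite{BY0}.

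\section{The Whitney topology and LF-spaces}

In this section we fix notation and recall the standard facts that will be used.

The box product $\square_{i\in\w}X_i$ is the Cartesian product topologized by the products of open sets. For pointed spaces, the small box product $\cbox_{i\in\w}X_i$ is its subspace of sequences that are eventually equal to the base points. A countable direct sum of locally convex spaces is their small box product.

All spaces of smooth maps carry the Whitney $C^\infty$-topology. A basic neighborhood of $f\in C^\infty(X,Y)$ is given by a locally finite family of compact sets $A_j\subset X$ and numbers $r_j\in\w$, $\varepsilon_j>0$. It consists of the maps whose derivatives of order $\le r_j$ are $\varepsilon_j$-close to those of $f$ on $A_j$, in chosen charts, for every $j$. The orders $r_j$ need not be bounded. We use three properties of this topology.

\begin{itemize}
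\item[(W1)] The composition $fg$ is continuous in the pair $(f,g)$ when $g$ ranges over proper maps. For fixed $f$ it is continuous in $g$ without this restriction.
\item[(W2)] $\DD(M)$ is a topological group and is open in $C^\infty(M,M)$. If $T$ is open in $Y$, then $C^\infty(X,T)$ is an open subspace of $C^\infty(X,Y)$.
\item[(W3)] For a discrete family $(B_i)_{i\in\w}$ of compact submanifolds of $X$, the restriction map $C^\infty(X,Y)\to\square_{i\in\w}C^\infty(B_i,Y)$ is continuous. If the $B_i$ have codimension $0$, it is a topological embedding on the set of maps that equal a given map outside $\bigcup_iB_i$.
\end{itemize}
For (W1) see \cite[Theorem A]{HS}, and for (W2) see \cite[Ch.~2, \S1]{Hirsch} and \cite{Michor}. Property (W3) is immediate from the definition, because each $B_i$ meets only finitely many of the sets $A_j$.

An LF-space is the locally convex direct limit of a sequence $E_0\subset E_1\subset\cdots$ of Fr\'echet spaces, each a closed subspace of the next. We need the following case of the classification in \cite{Man}.

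\begin{theorem}[Mankiewicz]\label{thm_Man}
The locally convex direct limit of a strictly increasing sequence of separable infinite-dimensional Fr\'echet spaces, each a closed subspace of the next, is homeomorphic to $L$.
\end{theorem}

(The classification allows the types $l_2$, $\IR^\infty$ and $L$ for separable infinite-dimensional LF-spaces. The first two are excluded here, since the limit is neither metrizable nor $\sigma$-compact.) Note also that $L\times L\approx L$, by a linear isomorphism.

For a smooth vector bundle $\xi$ over $M$, let $\Gamma_c(\xi)$ be the space of its compactly supported smooth sections. The next lemma is well known.

\begin{lemma}\label{lem_sections}
If $\xi$ has positive rank, then $\Gamma_c(\xi)\approx L$. In particular, $C_c^\infty(M,\IR^k)\approx L$ for $k\ge1$.
\end{lemma}

\begin{proof}
The sections supported in a compact set with non-empty interior form a separable infinite-dimensional Fr\'echet space. By Theorem~\ref{thm_Man}, it suffices to check that the Whitney topology is the locally convex direct limit topology of these spaces. It is locally convex and induces their Fr\'echet topologies, so it is no finer than the limit topology.

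Conversely, let $O$ be a convex neighborhood of $0$ in the limit topology, and let $(\rho_i)_{i\in\w}$ be a smooth locally finite partition of unity with compact supports. The sections $s$ such that $2^{i+1}\rho_is\in O$ for all $i$ form a Whitney neighborhood of $0$. Each of them lies in $O$, being the finite sum $\sum_i2^{-i-1}(2^{i+1}\rho_is)$.
\end{proof}

The following result of \cite{MS} is used only for Corollary~\ref{cor_main}.

\begin{theorem}[Mine--Sakai]\label{thm_MS}
Every open subset $U$ of $L$ is homeomorphic to $N\times\IR^\infty$ for an $l_2$-manifold $N$, and the homotopy type of $U$ determines $N$ up to homeomorphism.
\end{theorem}

\section{Tubular neighborhoods and open embeddings}\label{s_tube}

\begin{proposition}\label{prop_tube}
The product $\DD_c(M)\times L$ is homeomorphic to an open subset of $L$.
\end{proposition}

\begin{proof}
Realize $M$ as a closed submanifold of $\IR^k$, $k>n$, with inclusion map $\iota$ and normal bundle $\nu$. By the tubular neighborhood theorem we may identify the total space of $\nu$ with an open set $T\subset\IR^k$, so that $\iota$ is the zero section. Let $\pi:T\to M$ be the bundle projection. Then $\Gamma_c(\nu)$ consists of the smooth maps $s:M\to T$ such that $\pi s=\id_M$ and $s=\iota$ outside a compact set.

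Consider the affine space $E=\iota+C_c^\infty(M,\IR^k)$ and its subset
$$U=\{f\in E: f(M)\subset T\ \text{ and }\ \pi f\in\DD(M)\}.$$
By (W1) and (W2), $U$ is open in $E$. If $f\in U$ equals $\iota$ outside a compact set $K$, then $\pi f$ and its inverse are the identity outside $K$. Hence $f(\pi f)^{-1}$ is a section of $\nu$ supported in $K$. We thus have maps
\begin{align*}
\DD_c(M)\times\Gamma_c(\nu)\to U,&\qquad (g,s)\mapsto sg,\\
U\to\DD_c(M)\times\Gamma_c(\nu),&\qquad f\mapsto\big(\pi f,\ f(\pi f)^{-1}\big).
\end{align*}
They are inverse to each other, since $\pi sg=g$, and they are continuous by (W1) and (W2). Finally, $\Gamma_c(\nu)\approx L\approx E$ by Lemma~\ref{lem_sections}.
\end{proof}

\section{Linear factors of diffeomorphism groups}\label{s_factor}

Put $G=\DD_c(M)$. The factor $L$ in Proposition~\ref{prop_tube} is removed by the following statement.

\begin{proposition}\label{prop_factor}
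There is a topological space $Z$ such that $G\approx Z\times L$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_factor},
$$G\approx Z\times L\approx Z\times L\times L\approx G\times L.$$
By Proposition~\ref{prop_tube}, the last space is homeomorphic to an open subset of $L$.
\end{proof}

The factor in Proposition~\ref{prop_factor} will be a group of one-dimensional diffeomorphisms. Let $H$ be the group of orientation preserving diffeomorphisms of $S^1=\IR/\IZ$ that fix $0$. We identify its elements with their lifts, that is, with the smooth functions $h:\IR\to\IR$ satisfying
$$h(0)=0,\qquad h(t+1)=h(t)+1,\qquad h'>0.$$
Let $\HH=\cbox_{i\in\w}H$, with coordinatewise composition and neutral element $e=(\id)_{i\in\w}$.

\begin{lemma}\label{lem_dim1}
Both $\DD_c(\IR)$ and $\HH$ are homeomorphic to $L$.
\end{lemma}

\begin{proof}
Let $P$ be the Fr\'echet space of smooth $1$-periodic functions vanishing at $0$. Put $V=C_c^\infty(\IR)$ in the first case and $V=\bigoplus_{i\in\w}P$ in the second. Then $V\approx L$, by Lemma~\ref{lem_sections} and Theorem~\ref{thm_Man} respectively.

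For $v\in V$ let $m(v)=\max(-v')$, where in the second case the maximum is also taken over all coordinates. The function $m:V\to[0,\infty)$ is continuous and positively homogeneous. Subtracting the identity maps the group in question homeomorphically onto $W=\{v\in V:m(v)<1\}$. The map $v\mapsto v/(1+m(v))$ is a homeomorphism $V\to W$, with inverse $w\mapsto w/(1-m(w))$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop_factor}]
Suppose first that some component of $M$ is diffeomorphic to $\IR$. Every $g\in G$ has fixed points in this component and therefore preserves it. So $G\approx\DD_c(M\setminus\IR)\times\DD_c(\IR)$, and Lemma~\ref{lem_dim1} applies.

In all other cases $M$ contains a discrete family of compact $n$-submanifolds $B_i=S^1\times D^{n-1}$, $i\in\w$, where $D^{n-1}$ is the closed unit disk. For $n\ge2$, place one $B_i$ in each member of an infinite discrete family of coordinate balls. For $n=1$, the manifold $M$ consists of infinitely many circles, and these are the $B_i$. Let $c_i:S^1\to B_i$, $c_i(t)=(t,0)$, be the core circles. Choose a Riemannian metric on $M$ in which every $c_i$ has unit speed.

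(i) \emph{Extension from the core circles.} Fix a smooth function $\beta:D^{n-1}\to[0,1]$ with $\beta(0)=1$ that vanishes near the boundary (which is empty if $n=1$). For $h=(h_i)_{i\in\w}\in\HH$ define $\hat h:M\to M$ by
$$\hat h(t,y)=\big(t+\beta(y)(h_i(t)-t),\ y\big)\qquad\text{for }(t,y)\in B_i,$$
and by the identity elsewhere. On each circle $S^1\times\{y\}$ this map has degree one and derivative $1-\beta(y)+\beta(y)h_i'(t)>0$. Hence $\hat h$ is a diffeomorphism. It belongs to $G$, since $h_i=\id$ for all but finitely many $i$. The restriction $\hat h|_{B_i}$ depends continuously on $h_i$, so $h\mapsto\hat h$ is continuous by (W3). By construction,
$$\hat h\,c_i=c_ih_i\qquad\text{and hence}\qquad\hat h^{-1}c_i=c_ih_i^{-1}.$$

(ii) \emph{Arc length.} For $g\in G$ let $\lambda_i(g)\in H$ be the normalized arc length function of the regular closed curve $gc_i$:
$$\lambda_i(g)(t)=\int_0^t|(gc_i)'(u)|\,du\ \Big/\int_0^1|(gc_i)'(u)|\,du.$$
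It depends continuously on $g|_{B_i}$, and it equals $\id$ when $g|_{B_i}=\id$. By (W3) we obtain a continuous map $\lambda=(\lambda_i)_{i\in\w}:G\to\HH$. Substitution in the integrals shows that replacing the curve $gc_i$ by $gc_ih_i^{\pm1}$ replaces $\lambda_i(g)$ by $\lambda_i(g)h_i^{\pm1}$. Thus (i) gives
\begin{equation}\label{eq_equiv}
\lambda(g\hat h)=\lambda(g)h,\qquad\lambda(g\hat h^{-1})=\lambda(g)h^{-1}\qquad(g\in G,\ h\in\HH).
\end{equation}

(iii) \emph{The splitting.} Let $Z=\lambda^{-1}(e)$, the set of those $g\in G$ for which every curve $gc_i$ has constant speed. By \eqref{eq_equiv}, the continuous maps
\begin{align*}
Z\times\HH\to G,&\qquad(z,h)\mapsto z\hat h,\\
G\to Z\times\HH,&\qquad g\mapsto\big(g\,\widehat{\lambda(g)}{}^{-1},\ \lambda(g)\big)
\end{align*}
are well defined and inverse to each other. Therefore $G\approx Z\times\HH\approx Z\times L$ by Lemma~\ref{lem_dim1}.
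\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor_main}]
We first recall from \cite{BMSY} why $\DD_0(M)\subset G$. Let $d$ be a compatible metric on $M$ and let $f\in\DD(M)\setminus G$. Choose points $x_i$ that leave every compact set and satisfy $\delta_i=d(f(x_i),x_i)>0$. The condition $d(g(x_i),x_i)/\delta_i\to0$ on $g\in\DD(M)$ is unaffected by moving each $g(x_i)$ by less than $2^{-i}\delta_i$. It therefore defines a clopen set, which contains $\id_M$ but not $f$. So $f\notin\DD_0(M)$.

It follows that $\DD_0(M)$ is a component of $G$. By Theorem~\ref{thm_main}, $G$ is locally connected, so this component is open in $G$ and is itself homeomorphic to an open subset of $L$. Now apply Theorem~\ref{thm_MS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R.~D.~Anderson and R.~Schori, \emph{Factors of infinite-dimensional manifolds}, Trans. Amer. Math. Soc. \textbf{142} (1969), 315--330.

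\bibitem{BMRSY} T.~Banakh, K.~Mine, D.~Repov\v{s}, K.~Sakai and T.~Yagasaki, \emph{Detecting topological groups which are (locally) homeomorphic to LF-spaces}, arXiv:1004.0305.

\bibitem{BMSY} T.~Banakh, K.~Mine, K.~Sakai and T.~Yagasaki, \emph{Homeomorphism and diffeomorphism groups of non-compact manifolds with the Whitney topology}, arXiv:0802.0337.

\bibitem{BR} T.~Banakh and D.~Repov\v{s}, \emph{A topological characterization of LF-spaces}, arXiv:0911.0609.

\bibitem{BY0} T.~Banakh and T.~Yagasaki, \emph{The diffeomorphism groups of the real line are pairwise bihomeomorphic}, Topology \textbf{48} (2009), 119--129.

\bibitem{BY} T.~Banakh and T.~Yagasaki, \emph{Diffeomorphism groups of non-compact manifolds endowed with the Whitney $C^\infty$-topology}, arXiv:1005.1789.

\bibitem{Geo} R.~Geoghegan, \emph{On spaces of homeomorphisms, embeddings and functions, I}, Topology \textbf{11} (1972), 159--177.

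\bibitem{Hen} D.~W.~Henderson, \emph{Infinite-dimensional manifolds are open subsets of Hilbert space}, Bull. Amer. Math. Soc. \textbf{75} (1969), 759--762.

\bibitem{Hirsch} M.~W.~Hirsch, \emph{Differential Topology}, Graduate Texts in Math. 33, Springer, 1976.

\bibitem{HS} E.~O.~Hjelle and A.~Schmeding, \emph{Strong topologies for spaces of smooth maps with infinite-dimensional target}, arXiv:1603.09127.

\bibitem{Illman} S.~Illman, \emph{The very-strong $C^\infty$ topology on $C^\infty(M,N)$ and $K$-equivariant maps}, Osaka J. Math. \textbf{40} (2003), 409--428.

\bibitem{Man} P.~Mankiewicz, \emph{On topological, Lipschitz, and uniform classification of LF-spaces}, Studia Math. \textbf{52} (1974), 109--142.

\bibitem{Michor} P.~W.~Michor, \emph{Manifolds of Differentiable Mappings}, Shiva Math. Series 3, Shiva, Orpington, 1980.

\bibitem{MM} P.~W.~Michor and D.~Mumford, \emph{Riemannian geometries on spaces of plane curves}, J. Eur. Math. Soc. \textbf{8} (2006), 1--48.

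\bibitem{MS} K.~Mine and K.~Sakai, \emph{Open subsets of LF-spaces}, Bull. Pol. Acad. Sci. Math. \textbf{56} (2008), 25--37.

\bibitem{SW} K.~Sakai and R.~Y.~Wong, \emph{On the space of Lipschitz homeomorphisms of a compact polyhedron}, Pacific J. Math. \textbf{139} (1989), 195--207.

\bibitem{Yag} T.~Yagasaki, \emph{Topological $(\prod^\w\ell_2,\sum^\w\ell_2)$-factors of diffeomorphism groups of non-compact manifolds}, arXiv:1003.2833.

\end{thebibliography}

\end{document}
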